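\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}
\newtheorem*{thmnonum}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[An elementary bound on arboreal images]{An elementary proof of the Cerchia--Rouse bound for arboreal Galois representations of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cerchia and Rouse bounded the index of the $\ell$-adic arboreal Galois
representation attached to a point of infinite order on a non-CM elliptic
curve over a number field. We give a short proof of their theorem, with the
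same constant, that uses no cohomology and no analysis of open subgroups. At
each finite level the Kummer Galois group has two invariant factors. Their
quotient is the degree of a rational cyclic isogeny, and the larger one is
controlled by an explicit rational point. The argument applies equally at
levels that are not prime powers.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
\label{intro}

Suppose that $E$ is an elliptic curve over a number field $F$, that
$\alpha \in E(F)$ has infinite order, and that $\ell$ is prime. For what
proportion of the primes of $F$ does the reduction of $\alpha$ have order
prime to $\ell$? Jones and Rouse \cite{JonesRouse} showed that the answer is
determined by the Galois action on the points obtained by repeatedly dividing
$\alpha$ by $\ell$. One would therefore like to know how far this action can
be from the largest possible one.

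Choose points $\beta_{n} \in E(\overline{F})$ with $\beta_{0} = \alpha$ and
$\ell\beta_{n} = \beta_{n-1}$, and put $T_{n} = F(E[\ell^{n}])$ and
$K_{n} = T_{n}(\beta_{n})$. The rule
$\sigma \mapsto (\sigma\beta_{n} - \beta_{n}, \sigma|_{E[\ell^{n}]})$
defines an injective homomorphism
\[
  \omega_{E,\alpha,\ell^{n}} : \Gal(K_{n}/F) \to E[\ell^{n}] \rtimes \Aut(E[\ell^{n}]).
\]
In a basis of the Tate module, the inverse limit of these maps gives the
\emph{arboreal representation}
\[
  \omega_{E,\alpha,\ell^{\infty}} : \Gal(\overline{F}/F) \to \Z_{\ell}^{2} \rtimes \GL_{2}(\Z_{\ell}).
\]
Its second coordinate is the usual $\ell$-adic representation
$\rho_{E,\ell^{\infty}}$.

The extensions $K_{n}/T_{n}$ are the subject of the Kummer theory developed by
Ba\v{s}makov \cite{Bashmakov}, Ribet \cite{Ribet} and Bertrand
\cite{Bertrand}. Lombardo and Tronto \cite{LT,LT2} and Tronto \cite{Tronto}
obtained explicit lower bounds for their degrees, by way of Galois cohomology
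and the size of the torsion image or of the algebra that it generates.
Nienhaus \cite{Nienhaus} has recently proved a qualitative open image theorem
for abelian varieties over finitely generated fields, also by a cohomological
method. Our aim is to give a simple proof of the following theorem of Cerchia
and Rouse \cite[Theorem 1]{CR}.

\begin{thm}
\label{main}
Let $E/F$ be a non-CM elliptic curve, let $\alpha \in E(F)$ have infinite
order, and put $G = \im \rho_{E,\ell^{\infty}}$. Define $d$, $r$ and $s$ as
follows.
\begin{itemize}
\item $d \geq 0$ is maximal such that $\alpha = \ell^{d}\gamma + T$ with
  $\gamma, T \in E(F)$ and $T$ of $\ell$-power order.
\item $r \geq 1$ is minimal such that $G$ contains a scalar matrix $\lambda I$
  with $\ord_{\ell}(\lambda - 1) = r$.
\item $s \geq 0$ is maximal such that $E$ has a cyclic isogeny of degree
  $\ell^{s}$ defined over $F$.
\end{itemize}
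Then
\[
  |\Z_{\ell}^{2} \rtimes \GL_{2}(\Z_{\ell}) : \im \omega_{E,\alpha,\ell^{\infty}}|
  \leq \ell^{2d+2r+s} \, |\GL_{2}(\Z_{\ell}) : G|.
\]
\end{thm}

\begin{rem}
The Mordell--Weil theorem and Serre's theorem, recalled below, ensure that the
quantities in the statement are finite. The proof makes no other use of them.
It also works with $r = 0$ when $G$ contains a scalar $\lambda I$ with
$\lambda \not\equiv 1 \pmod{\ell}$.
\end{rem}

The main step of our proof does not require the level to be a power of $\ell$,
so it can be combined with the adelic form of Serre's theorem.

\begin{thmnonum}[Serre \cite{Serre}]
If $E$ is a non-CM elliptic curve over a number field $F$, then the action of
$\Gal(\overline{F}/F)$ on the torsion of $E$ has open image in
$\GL_{2}(\widehat{\Z})$.
\end{thmnonum}

In particular, there is an even integer $M > 0$ such that this image contains
every scalar in $\GL_{2}(\widehat{\Z})$ that is congruent to $I$ modulo $M$.
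Moreover, the degrees of the cyclic isogenies from $E$ defined over $F$ are
bounded, because the stabilizer of a cyclic subgroup of order $k$ has index at
least $k$ in $\GL_{2}(\widehat{\Z})$. Let $S$ be their least common multiple,
and let $D$ be the largest integer with
$\alpha \in D\,E(F) + E(F)_{\mathrm{tors}}$.

\begin{cor}
\label{alllevels}
Let $E$ and $\alpha$ be as in Theorem~\ref{main}. If $N \geq 1$ and
$N\beta = \alpha$, then $N^{2}/[F(E[N],\beta) : F(E[N])]$ divides $(DM)^{2}S$.
\end{cor}

Bounds of this kind, with other constants, are known from
\cite[Theorem 1.1]{LT} and \cite[Theorem 1.1]{Tronto}. We record this one
because it takes only a few more lines.

The proof of Theorem~\ref{main} in \cite{CR} takes place in the infinite tower
and has three stages. Sah's lemma on $H^{1}$ produces a vector of small
valuation in the Kummer image. The openness of $G$ is then used to analyze the
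lattice spanned by the orbit of that vector. Finally, a coset computation in
the semidirect product shows that the arboreal image contains a congruence
subgroup. We work instead with the finite abelian group
$\Gal(K_{n}/T_{n}) \cong \Z/a\Z \times \Z/b\Z$, where $b \mid a$. Its index in
$E[\ell^{n}]$ is exactly
\[
  (\ell^{n}/a)^{2} \cdot (a/b).
\]
Multiplying the group by $b$ gives the kernel of a cyclic isogeny, so
$a/b \leq \ell^{s}$. If $\tau$ acts on $E[\ell^{n}]$ as an integer $x$, then
the point $(x - \tau)(a\beta_{n})$ is rational, and this gives
$\ell^{n}/a \leq \ell^{d+r}$. These two observations replace the first two
stages. The third is unnecessary, since the bound does not depend on $n$.

The idea of controlling the index by one scalar and the cyclic isogenies is
that of Cerchia and Rouse, and each of the two observations has antecedents.
The identity showing that our point is rational is the one that underlies
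Sah's lemma. The point itself is the additive analogue of the element
$\theta^{x}/\tau(\theta)$ in the short proof, usually attributed to Lenstra
and to W\'ojcik, of Schinzel's theorem on abelian binomials \cite{Schinzel}.
Reading a cyclic isogeny from the invariant factors of a Galois-stable group
is standard in the study of torsion points; see for instance \cite{BD}. Our
contribution is to apply both devices to the invariant factors of the finite
Kummer group, where they give the whole theorem.

\section{Proof of Theorem~\ref{main}}

We use one standard fact about isogenies: a finite
$\Gal(\overline{F}/F)$-stable subgroup of $E(\overline{F})$ is the kernel of
an isogeny defined over $F$
\cite[Proposition III.4.12 and Remark III.4.13.2]{Silverman}.

\begin{lem}
\label{factor}
Let $N \geq 1$ and let $\beta \in E(\overline{F})$ satisfy $N\beta = \alpha$.
Put $L = F(E[N])$. Then
\[
  \frac{N^{2}}{[L(\beta) : L]} = m^{2}k
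\]
for positive divisors $m$ and $k$ of $N$ with the following properties.
\begin{enumerate}
\item $E$ has a cyclic isogeny of degree $k$ defined over $F$.
\item If some $\tau \in \Gal(L/F)$ acts on $E[N]$ as multiplication by an
  integer $x$, then $(x-1)\alpha \in m E(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
Any two $N$-division points of $\alpha$ differ by an element of
$E[N] \subseteq E(L)$. Hence $L(\beta)/F$ is Galois, and
$\kappa(h) = h\beta - \beta$ is an injective homomorphism
$\Gal(L(\beta)/L) \to E[N]$ that does not depend on the choice of $\beta$. Its
image $C$ is Galois-stable, because for $\sigma \in \Gal(L(\beta)/F)$ we have
\[
  \sigma\kappa(h) = (\sigma h \sigma^{-1})(\sigma\beta) - \sigma\beta
  = \kappa(\sigma h \sigma^{-1}).
\]
Since $C \subseteq E[N] \cong (\Z/N\Z)^{2}$, we may write
$C \cong \Z/a\Z \times \Z/b\Z$ with $b \mid a \mid N$. Put $m = N/a$ and
$k = a/b$, so that $N^{2}/|C| = m^{2}k$.

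The group $bC$ is Galois-stable and cyclic of order $k$. This proves (1).

For (2), let $P = a\beta$, so that $mP = \alpha$. As $aC = 0$, the point $P$
lies in $E(L)$. The scalar $\tau$ commutes with every $\sigma$ in
$\Gal(L/F) \subseteq \Aut(E[N])$, and so
\[
  (\sigma - 1)(x - \tau)P = (x - \tau)(\sigma - 1)P = 0,
\]
the last equality holding because $(\sigma - 1)P \in E[N]$. Thus
$Q = (x - \tau)P$ lies in $E(F)$, and $mQ = (x - \tau)\alpha = (x-1)\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n > r$ and apply Lemma~\ref{factor} with $N = \ell^{n}$ and
$\beta = \beta_{n}$. By (1), $k \leq \ell^{s}$. Write $m = \ell^{j}$, and take
an integer $x \equiv \lambda \pmod{\ell^{n}}$, where $\lambda$ is the scalar
in the definition of $r$. Then $x - 1 = \ell^{r}u$ with $\ell \nmid u$. Since
$u$ acts invertibly on $E(F)/\ell^{j}E(F)$, part (2) gives
$\ell^{r}\alpha = \ell^{j}\gamma$ for some $\gamma \in E(F)$. If $j \geq r$,
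then $\alpha - \ell^{j-r}\gamma$ is a rational point killed by $\ell^{r}$, so
$j - r \leq d$. In all cases, therefore, $m \leq \ell^{d+r}$.

The image of $\omega_{E,\alpha,\ell^{n}}$ has order
$[K_{n} : T_{n}][T_{n} : F]$, and $\Gal(T_{n}/F)$ is the reduction of $G$
modulo $\ell^{n}$. So the index of this image is
\begin{equation}
\label{finite}
  \frac{\ell^{2n}}{[K_{n} : T_{n}]} \cdot
  \frac{|\GL_{2}(\Z/\ell^{n}\Z)|}{[T_{n} : F]}
  \leq \ell^{2d+2r+s} \, |\GL_{2}(\Z_{\ell}) : G|.
\end{equation}
Finally, $\im \omega_{E,\alpha,\ell^{\infty}}$ is compact, hence closed.
Finitely many elements in distinct cosets of it therefore reduce to elements
in distinct cosets of $\im \omega_{E,\alpha,\ell^{n}}$ once $n$ is large. Thus
its index is also at most the right side of \eqref{finite}.
\end{proof}

The corollary follows from the same lemma with a different scalar.

\begin{proof}[Proof of Corollary~\ref{alllevels}]
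Take $m$ and $k$ from Lemma~\ref{factor}. By (1), $k \mid S$. Define
$\lambda \in \widehat{\Z}^{\times}$ by $\lambda_{p} = 1 + M$ for $p \mid M$
and $\lambda_{p} = -1$ for $p \nmid M$. Then $\lambda I$ lies in the image of
Galois, and since $M$ is even, $\ord_{p}(\lambda_{p} - 1) = \ord_{p}(M)$ for
every prime $p$. Choose an integer $x \equiv \lambda \pmod{MN}$. It satisfies
$\ord_{p}(x-1) = \ord_{p}(M)$ for every $p \mid N$.

In the free abelian group $E(F)/E(F)_{\mathrm{tors}}$, the class of $\alpha$
is $D$ times a primitive vector, so (2) gives $m \mid (x-1)D$. Every prime
dividing $m$ divides $N$, and hence $m \mid MD$. It follows that $m^{2}k$
divides $(DM)^{2}S$.
\end{proof}

\end{document}
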